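# A second law for periodic processes with hidden memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A device that repeats one physical cycle must produce at least an amount of entropy known as the universal dissipation. That bound requires the complete state of the device, and it can fail if an unobserved register carries information between periods. We remove this requirement. Suppose a device has $n$ states in all, and its observed part relaxes as a Markov chain from $o_0$ to $\pi$. We prove that the entropy production over $N$ periods is at least $D(o_0\|\pi)-O(n\log^2N/N)$, whatever the hidden states do, once $N$ exceeds $n$ by logarithmic factors. A hidden clock shows that the correction and the threshold are both optimal up to logarithms. The general bound also covers non-Markovian observations. In continuous time we obtain a bound from observed histograms alone, without detailed balance. Finally, we limit how much dissipation a redundant finite automaton can save over the minimal one.

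---

*Introduction—* Clocked computers and cyclically driven molecular machines apply one protocol to a distribution that changes from cycle to cycle. No protocol is well matched to all of these distributions, and the resulting excess entropy production (EP) is called the mismatch cost [1,2]. Schaefer, Ansbacher, Korbel and Wolpert [3] minimized the accumulated mismatch cost over all protocols. Their *universal dissipation* bounds the EP from below using only the distributions at the period boundaries. For relaxation from $p_0$ to a steady state $\pi$, it tends to $D(p_0\|\pi)$. A related worst-case bound for a single cycle appears in Ref. [4].

The bound of Ref. [3] allows arbitrary memory within a period, but none between periods beyond the state that enters the formula. Real devices have scratch registers, counters and slow conformations that nobody records. The universal dissipation is a difference of divergences, so it need not decrease when such variables are ignored. For one fixed ergodic device, the limit $N\to\infty$ survives coarse-graining by data processing. That gives no bound at any specified $N$, because hidden relaxation times can be arbitrarily long.

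Other bounds for partially observed systems use different information. They rely on time-reversal asymmetry or correlations of the observed signal [5,6], on stationary sojourn statistics [7], or on detailed balance during relaxation [8]. They do not address the cost that comes from repeating one protocol.

In this letter we show that this cost persists under arbitrary hidden memory. The only information we need about the hidden part is an upper bound on the number $n$ of states. We also determine, up to logarithms, how much such a memory can save: an amount of order $n/N$ over $N$ periods.

*Mismatch cost—* Let $\mathcal Z$ be the full state space, with $|\mathcal Z|=n$. It includes every degree of freedom that is not reset between periods. Each period applies the same stochastic matrix $G$, so the state $Z_t$ has distribution $p_t=G^tp_0$. As in Ref. [3], our only thermodynamic assumption is that the EP of one period satisfies

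$$\Sigma(p)=S(Gp)-S(p)+\Phi(p)\ge 0\quad\text{for every }p, \tag{1}$$

where $S$ is the Shannon entropy and the entropy flow $\Phi$ is linear. Write $\Sigma_N=\sum_{t<N}\Sigma(p_t)$ and $\bar q=\frac1N\sum_{t<N}p_t$. The main result of Ref. [3] is

$$\Sigma_N\ge \mathcal M_N^*:=\sum_{t=0}^{N-1}\big[D(p_t\|\bar q)-D(p_{t+1}\|G\bar q)\big], \tag{2}$$

where $D$ is the Kullback–Leibler (KL) divergence. For every full-support $q$, the cost $D(p\|q)-D(Gp\|Gq)$ satisfies (1). Letting $q\to\bar q$ shows that no larger bound follows from (1). We therefore weaken the hypothesis that $Z_t$ is observed.

Equation (2) cannot simply be applied to observed histograms. Consider a register that starts in a distribution $o_0\ne\pi$ and is overwritten each period by a fresh sample from $\pi$. Its histograms give a positive value in (2) for all $N\ge2$. Yet a hidden cyclic clock with at least $N$ positions can select a different protocol in each period, which makes $\Sigma_N=0$ (SM SIV).

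There is a form of (2) that does survive coarse-graining. Let $R(z|z')=G(z'|z)\bar q(z)/(G\bar q)(z')$ be the Bayesian inverse of $G$, and let $P$ be the true law of the process. Then

$$\mathcal M_N^*=\mathbb E\log\frac{P(Z_0,\dots,Z_N)}{p_N(Z_N)\prod_{t<N}R(Z_t|Z_{t+1})}. \tag{3}$$

Thus $\mathcal M_N^*$ is the error made in retrodicting the trajectory with one time-independent rule (SM SI). Such reverse processes are familiar from Refs. [1,9,10]. Seen through a readout, the retrodiction becomes a hidden Markov model with $n$ states. We must determine how well such a model can reproduce an observed transient.

*Main result—* Group the periods into $J=\lfloor N/m\rfloor$ blocks of any length $m$. Block $i=0,\dots,J-1$ leaves a symbol $X_i$ from a finite alphabet. The symbol is produced from $(Z_{im},\dots,Z_{(i+1)m})$ by a fixed readout, which may add noise that is independent between blocks.

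Choose any conditional distribution $\Gamma(x|x')$ as a model for a symbol given its successor. Its *misfit* to the record, with the first symbol left out, is

$$\Delta=\mathbb E\log\frac{P(X_1,\dots,X_{J-2}\,|\,X_{J-1})}{\prod_{i=1}^{J-2}\Gamma(X_i|X_{i+1})}\ge0 . \tag{4}$$

Choose also a function $0\le f(x,x')\le b$ such that $\sum_xf(x,x')\Gamma(x|x')=1$ for every $x'$. Suppose that $J\ge2$ and

$$\eta:=\frac{2b^2n\log J}{J}\le\frac1{64(1+\log n)}. \tag{5}$$

Then every device with at most $n$ states obeys

$$\boxed{\;\Sigma_N\ge\mathcal M_N^*\ge \mathbb E\log f(X_0,X_1)-\sqrt{2\eta\Delta}-8\eta(1+\Delta)(1+8\log b).\;} \tag{6}$$

The proof is in SM SII. The first term is largest for $f=P(X_0|X_1)/\Gamma(X_0|X_1)$. It is then the conditional KL divergence between the start of the record and the model that describes the rest.

To avoid this cost, the retrodiction would have to imitate $\Gamma$ for many steps and then depart from it on the last one. Its predictions at different steps are vectors in $\mathbb R^n$, so some prediction is nearly a linear combination of earlier ones, with small coefficients. A departure at that step must therefore show up earlier, where it costs EP. Norris, Peres and Zhai [11] proved a related fact about hitting times: an $n$-state chain first reaches a given state at time $t>n$ with probability at most $n/t$.

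Equation (6) has three useful features.

(i) Apart from $n$, every quantity on its right side is determined by the observed record and the chosen test. The hidden dynamics may be reducible, oscillatory or arbitrarily slow.

(ii) The record need not be Markovian, and the model need not be exact. For fixed $b$, the correction is small whenever both $1$ and $\Delta$ are much less than $J/(n\log J)$.

(iii) It detects dissipation that histograms miss. Suppose a device displays independent fair bits, except that the second bit copies the first. All of its histograms are equal. Take pairs of bits as symbols, with $\Gamma=1/4$, and let $f=2$ on equal pairs and $f=0$ otherwise. Then $\Delta=0$, and (6) gives $\Sigma_N\ge\log2-O(n\log N/N)$.

*Asymptotics and steady states—* Suppose that an observable $\chi(Z_t)$ is a Markov chain with irreducible aperiodic matrix $H$, distributions $o_t$ and steady state $\pi$. It may be correlated with the hidden variables in any way. There is a constant $C$, depending only on $H$, such that

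$$\Sigma_N\ge\mathcal M_N^*\ge D(o_0\|\pi)-C\,\frac{n\log^2N}{N} \tag{7}$$

whenever $N\ge2$ and $N\ge Cn\log^3N$ (SM SIII). The asymptotic law of Ref. [3] therefore holds for every realization of the observed chain, with an error that is uniform over realizations.

For the overwritten register we can take $m=1$, $\Gamma=\pi$ and $f=o_0/\pi$, so that $\Delta=0$ and $b=\max_x o_0(x)/\pi(x)$. Under (5), every device then satisfies

$$\Sigma_N\ge D(o_0\|\pi)-16b^2(1+8\log b)\,\frac{n\log N}{N}. \tag{8}$$

Conversely, a register with alphabet $\mathcal X$ and a hidden clock of $d$ positions has $n=d|\mathcal X|$ states. In the quasistatic limit it achieves

$$\Sigma_N\le D(o_0\|\pi)-\frac{\|o_0-\pi\|_1^2}{2\lceil N/d\rceil}, \tag{9}$$

with $\Sigma_N=0$ for $N\le d$. For fixed $o_0$ and $\pi$, the largest possible saving thus lies between constant multiples of $n/N$ and $n\log N/N$ in the range (5). A variant of the clock shows that the term $\sqrt{2\eta\Delta}$ in (6) is also optimal, up to a factor of order $\sqrt{\log N}$ (SM SIV).

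*Continuous time—* For a time-homogeneous jump process, histograms suffice. Let $p_t=e^{Kt}p_0$ for a rate matrix $K$ on $n$ states, and let $\bar q$ be the average of $p_t$ over $[0,\mathcal T]$. The short-period limit of (2) is [3]

$$\Sigma_{\mathcal T}\ge\mathcal M^*_{\mathcal T}=D(p_0\|\bar q)-D(p_{\mathcal T}\|\bar q).$$

Let $o_t$ be the distribution of any observable $\chi(Z_t)$. For a window $w>0$, define

$$\bar o=\frac{\int_0^{\mathcal T/2}e^{-t/w}\,o_t\,dt}{\int_0^{\mathcal T/2}e^{-t/w}\,dt},\qquad b=\max_{x:\,o_0(x)>0}\frac{o_0(x)}{\bar o(x)}. \tag{10}$$

We prove in SM SV that

$$\Sigma_{\mathcal T}\ge\mathcal M_{\mathcal T}^*\ge D(o_0\|\bar o)-17\,n^{3/2}\frac{w}{\mathcal T}-3b\,e^{-\mathcal T/2w}. \tag{11}$$

The observable need not be Markovian or reach a steady state, and the rates may be arbitrarily large or small. Under detailed balance, Shiraishi and Saito [8] proved $\Sigma_{\mathcal T}\ge D(p_0\|p_{\mathcal T})$, which also survives coarse-graining. Equation (11) is a counterpart without detailed balance. Since it bounds $\mathcal M^*_{\mathcal T}$, it holds for the nonadiabatic EP as well as the total EP.

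*Universal dissipation in computers—* A non-minimal deterministic finite automaton (DFA) is a realization of the minimal one with hidden memory. The Myhill–Nerode map [12] sends its reachable states to those of the minimal DFA and commutes with the transitions. With i.i.d. input symbols, the image of its trajectory is therefore the Markov chain $H$ of the minimal DFA, started in the initial state $r^\varnothing$.

Redundant states can lower the cost of a finite run [2,3]. Reference [3] shows that they do not help as $N\to\infty$ when the steady states are unique, and asks which redundant structures do lower the cost. Our result limits all of them at once. If $H$ is irreducible and aperiodic, then in the range of (7) every $n$-state DFA for the language satisfies

$$\mathcal M_N^*\ge-\log\pi(r^\varnothing)-C\,\frac{n\log^2N}{N}. \tag{12}$$

The minimal DFA has $\mathcal M_N^*\le-\log\pi(r^\varnothing)$, because its cost with prior $\pi$ is $D(o_0\|\pi)-D(o_N\|\pi)$. No redundancy can therefore save more than $Cn\log^2N/N$. For divisibility by three, with both input symbols possible, the leading term is $\log3$.

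Conversely, adjoining a counter modulo $d\ge N$ preserves the language and gives $\mathcal M_N^*=0$. Indeed, $Z_{t+1}$ then reveals $t$, so the retrodiction in (3) is exact. The number of states needed to remove the dissipation of an $N$-step run is thus linear in $N$, up to logarithms.

*Discussion—* The second law for periodic processes does not require a complete description of the device. A hidden memory can postpone the dissipation for a number of periods comparable to its number of states, and afterwards saves only a vanishing amount. Since a register of $k$ bits has $2^k$ states, the bounds are most informative for small memories or long runs.

We have not optimized the constants, and a logarithmic gap remains between (8) and (9). We do not know whether the exponent $3/2$ in (11) is optimal. Our discrete-time bound uses trajectory statistics. We have not obtained a discrete-time bound with polynomial dependence on $n$ from histograms alone, nor a version for quantum memories.

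## End Matter

### Information theory background

All logarithms are natural. We use two standard inequalities [13]. The first is the Donsker–Varadhan inequality: for laws $P,Q$ and any function $T\ge0$,

$$D(P\|Q)\ge\mathbb E_P\log T-\log\mathbb E_QT. \tag{13}$$

The second is the Azuma–Hoeffding inequality. Let $M_j$ be a martingale with $M_0=0$ and finitely many steps. Suppose that, given the past, its $j$th increment lies in an interval of length $r_j$, where $\sum_jr_j^2\le4\eta$. Then for real $s$ and $u>0$,

$$\mathbb E\,e^{sM_j}\le e^{s^2\eta/2},\qquad \Pr\big(\max_jM_j>u\big)\le e^{-u^2/2\eta}. \tag{14}$$

---

# Supplemental Material

## SI. Universal dissipation as a retrodiction error

**Proposition.** Equations (2) and (3) hold. Moreover, there are $n$ laws $Q_z$, $z\in\mathcal Z$, on symbol sequences $(Y_0,Y_1,\dots)$ with the following property. For $1\le k\le J-1$, let $P_k$ be the law of

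$$(Y_0,\dots,Y_k)=(X_k,\dots,X_0),$$

and let $Q^{(k)}$ be the law of $(Y_0,\dots,Y_k)$ under $\sum_zp_{(k+1)m}(z)Q_z$. Then

$$\mathcal M_N^*\ge D(P_k\|Q^{(k)}). \tag{S1}$$

The laws $Q_z$ do not depend on $k$.

*Proof.* We recall the short derivation of (2). By linearity of $\Phi$, followed by (1) at $\bar q$,

$$\Sigma_N=S(p_N)-S(p_0)+N\Phi(\bar q)\ge S(p_N)-S(p_0)+N[S(\bar q)-S(G\bar q)].$$

Expanding the divergences in (2) shows that the right side equals $\mathcal M_N^*$.

Define $R(\cdot|z')$ arbitrarily where $(G\bar q)(z')=0$. By Bayes' rule,

$$\sigma_t:=\mathbb E\log\frac{P(Z_t|Z_{t+1})}{R(Z_t|Z_{t+1})}=D(p_t\|\bar q)-D(p_{t+1}\|G\bar q).$$

Each $\sigma_t$ is a conditional KL divergence, so it is nonnegative. A Markov chain read backward is again Markov. Hence, for $L\le N$,

$$\mathbb E\log\frac{P(Z_0,\dots,Z_L)}{p_L(Z_L)\prod_{t<L}R(Z_t|Z_{t+1})}=\sum_{t<L}\sigma_t\le\mathcal M_N^*, \tag{S2}$$

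with equality at $L=N$. This proves (3).

To define $Q_z$, run the chain $R$ from $W_0=z$, and produce $Y_j$ by applying the readout to $(W_{(j+1)m},\dots,W_{jm})$. Take $L=(k+1)m$ in (S2) and identify $W_s$ with $Z_{L-s}$. Applying the readout to both path laws and using data processing gives (S1). ∎

## SII. Proof of the main result

**Proposition.** Under (5), Eq. (6) holds.

*Proof.* Adding unreachable states does not change $\mathcal M_N^*$, so we may assume there are exactly $n$ states. We may also assume that $\Delta$ and $\mathbb E\log f$ are finite. The normalization of $f$ forces $b\ge1$. Condition (5) then gives $\eta\le1/64$ and $J\ge88$.

We will construct tests $T_k\ge0$ and find a $k$ for which $T_k$ has mean at most $1+6\eta$ under every $Q_z$, while $\mathbb E_{P_k}\log T_k$ is close to $\mathbb E\log f$.

*Step 1: a stopping time.* Call a law on $(Y_0,Y_1,\dots)$ a *reference law* if, given the past, each $Y_j$ with $j\ge1$ is drawn from $\Gamma(\cdot|Y_{j-1})$. Let $\bar Q=\frac1n\sum_zQ_z$, and let $\mu$ be the reference law with the same $Y_0$ marginal as $\bar Q$. Set

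$$\kappa=\frac{e^{1/(32\eta)}}{n}.$$

By (5), $\log\kappa\ge1/(64\eta)$. Let $\tau$ be the first $j\ge1$ such that $\bar Q(Y_0,\dots,Y_j)>\kappa\,\mu(Y_0,\dots,Y_j)$, with $\tau=\infty$ if there is none. It has two properties.

(a) If a word $y_0,\dots,y_j$ with $j\ge1$ has not yet been stopped, then $Q_z(y_0,\dots,y_j)\le n\kappa\,\mu(y_0,\dots,y_j)$ for every $z$.

(b) Under any reference law, $\Pr(\tau<\infty)\le1/\kappa$.

Property (a) follows from $Q_z\le n\bar Q$. For (b), condition on $Y_0=y$. If $\bar Q(y)=0$, stopping never occurs. Otherwise, the words at which stopping first occurs describe disjoint events. The conditional reference probability of each is at most $1/\kappa$ times its conditional $\bar Q$ probability, and summing gives (b).

*Step 2: the tests.* Put $a=3b/2$ and $\lambda=a^2/(J-1)$. We define functions $A_k(Y_0,\dots,Y_k)$ and vectors $g_k\in\mathbb R^n$ inductively, for $k=1,\dots,J-1$. Given those with smaller index, let

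$$B_{k-1}=\lambda I+\sum_{1\le j<k}g_jg_j^\top .$$

For $\theta\in\mathbb R^n$, define

$$U(\theta)=\sum_{1\le j<k}(\theta\cdot g_j)A_j,\qquad v(\theta)=\max\big\{-\tfrac12,\min\{\tfrac12,U(\theta)\}\big\},$$

$$A(\theta)=\mathbf 1_{\tau\ge k}\,[1-v(\theta)]\,[f(Y_k,Y_{k-1})-1].$$

Let $g(\theta)$ be the vector with entries $\mathbb E_{Q_z}A(\theta)$. The map $\theta\mapsto B_{k-1}^{-1}g(\theta)$ is continuous and bounded, so Brouwer's theorem gives a fixed point $\theta_k$. Let $U_k,v_k,A_k,g_k$ be the values at $\theta_k$. Thus

$$g_k=B_{k-1}\theta_k. \tag{S3}$$

The quantities $U_k$, $v_k$ and $\mathbf 1_{\tau\ge k}$ depend only on $Y_0,\dots,Y_{k-1}$, and $|A_k|\le a$. Under any reference law and given the past, $A_k$ has mean zero and lies in an interval of length $a$. The test is

$$T_k=1-v_k+A_k=\begin{cases}(1-v_k)\,f(Y_k,Y_{k-1}),&\tau\ge k,\\ 1-v_k,&\tau<k.\end{cases} \tag{S4}$$

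In particular, $T_k\ge0$.

*Step 3: choosing $k$.* We use the determinant argument of online regression [14]. By (S3),

$$\ell_k:=g_k^\top B_{k-1}^{-1}g_k=\lambda\|\theta_k\|_2^2+\sum_{1\le j<k}(\theta_k\cdot g_j)^2. \tag{S5}$$

We have $\det B_k=(1+\ell_k)\det B_{k-1}$ and $\operatorname{tr}B_{J-1}\le n[\lambda+(J-1)a^2]$. The arithmetic–geometric mean inequality for the eigenvalues therefore gives

$$\prod_{k=1}^{J-1}(1+\ell_k)\le\big[1+(J-1)^2\big]^n\le J^{2n}.$$

Hence some $k$ satisfies $\ell_k\le e^x-1$, where $x=2n\log J/(J-1)\le1.02\,\eta/b^2<0.02$. For this $k$,

$$\ell_k\le1.05\,\eta/b^2\le4\eta/a^2. \tag{S6}$$

Fix this $k$, and write $U=U_k$, $v=v_k$ and $T=T_k$.

Let $M_j$, for $0\le j\le k-1$, be the partial sums of $U=\sum_{j<k}(\theta_k\cdot g_j)A_j$. By (S5) and (S6), $M_j$ satisfies (14) under every reference law. Each increment also has absolute value at most $a\sqrt{\ell_k}\le2\sqrt\eta\le1/4$, on every path.

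*Step 4: the mean of $T$ under $Q_z$.* By the definition of the $g_j$ and by (S3),

$$\mathbb E_{Q_z}U=\sum_{1\le j<k}(\theta_k\cdot g_j)\,g_j(z)=g_k(z)-\lambda\theta_k(z).$$

Therefore (S4) gives

$$\mathbb E_{Q_z}T=1+\lambda\theta_k(z)+\mathbb E_{Q_z}(U-v). \tag{S7}$$

By (S5), (S6) and $\eta(J-1)\ge1$,

$$|\lambda\theta_k(z)|\le\sqrt{\lambda\ell_k}\le\sqrt{4\eta/(J-1)}\le2\eta.$$

For the last term of (S7), use $U-v\le(U-\frac12)_+$. Suppose that $U>u\ge\frac12$. The increments of $M$ vanish after time $\tau$, and each is at most $1/4$. So $M$ must first exceed $u-\frac14$ at a time $j$ with $1\le j<\tau$. Summing property (a) over the words at which this happens, and applying (14), gives

$$Q_z(U>u)\le n\kappa\,e^{-(u-1/4)^2/2\eta}.$$

Integrating over $u\ge\frac12$, we obtain

$$\mathbb E_{Q_z}(U-\tfrac12)_+\le n\kappa\int_{1/4}^\infty e^{-s^2/2\eta}\,ds\le4\eta\,n\kappa\,e^{-1/(32\eta)}=4\eta.$$

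Thus $\mathbb E_{Q_z}T\le1+6\eta$ for every $z$, and so

$$\mathbb E_{Q^{(k)}}T\le1+6\eta. \tag{S8}$$

*Step 5: the mean of $\log T$ under $P_k$.* For $|v|\le\frac12$ we have $\log(1-v)\ge-v-v^2$. Also $v+v^2\le U+U^2$, since $s+s^2$ has its minimum at $-\frac12$ and increases afterwards. With $f\le b$, Eq. (S4) gives

$$\log T\ge\log f(Y_k,Y_{k-1})-U-U^2-\mathbf 1_{\tau<k}\log b. \tag{S9}$$

Let $\mu'$ be the reference law with the same $Y_0$ marginal as $P_k$. On the variables $(Y_0,\dots,Y_{k-1})$, the divergence of $P_k$ from $\mu'$ is

$$\sum_{i=1}^{k-1}\mathbb E\,D\big(P(X_i|X_{i+1},\dots,X_k)\,\big\|\,\Gamma(\cdot|X_{i+1})\big).$$

This is at most $\Delta$. Indeed, conditioning also on $X_{k+1},\dots,X_{J-1}$ cannot decrease any term, by convexity, and the remaining terms in the chain rule for (4) are nonnegative. By (13), every function $\psi$ of these variables therefore satisfies

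$$\mathbb E_{P_k}\psi\le\Delta+\log\mathbb E_{\mu'}e^{\psi}.$$

We apply this three times.

* Taking $\psi=sU$, using (14) and optimizing over $s>0$ gives $\mathbb E_{P_k}U\le\sqrt{2\eta\Delta}$.
* Averaging the first bound in (14) over a centered Gaussian $s$ of variance $1/(2\eta)$ gives $\mathbb E_{\mu'}e^{U^2/4\eta}\le\sqrt2$. Hence $\mathbb E_{P_k}U^2\le4\eta\Delta+2\eta\log2$.
* Taking $\psi=\mathbf 1_{\tau<k}\log\kappa$ and using property (b) gives $P_k(\tau<k)\le(\Delta+\log2)/\log\kappa\le64\eta(\Delta+\log2)$.

*Step 6: conclusion.* Under $P_k$ we have $(Y_k,Y_{k-1})=(X_0,X_1)$. Combining (S1), (13), (S8) and (S9) with these three estimates yields

$$\mathcal M_N^*\ge\mathbb E\log f(X_0,X_1)-\sqrt{2\eta\Delta}-\eta\big[6+2\log2+4\Delta+64(\Delta+\log2)\log b\big].$$

The bracket is at most $8(1+\Delta)(1+8\log b)$, which proves (6). ∎

## SIII. Asymptotic behavior

**Corollary.** If $\chi(Z_t)$ is a Markov chain with irreducible aperiodic matrix $H$, then (7) holds.

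*Proof.* Put $h_t=o_t/\pi$. The chain converges geometrically. So there is a constant $c$, depending only on $H$, such that $m=\lceil c\log N\rceil$ gives $|h_m-1|\le1/N$ for all $o_0$ and all $N\ge2$. In particular, $h_m\ge\frac12$ and $D(o_m\|\pi)\le1/N$.

Take $X_i=\chi(Z_{im})$ and

$$\Gamma(x|x')=\frac{H^m(x'|x)\,\pi(x)}{\pi(x')},\qquad f(x,x')=\frac{h_0(x)}{h_m(x')}.$$

Then $\sum_xf\,\Gamma=1$, and we may take $b=2/\min_x\pi(x)$. The true probability of $X_i=x$, given $X_{i+1}=x'$ and all later symbols, is $\Gamma(x|x')\,h_{im}(x)/h_{(i+1)m}(x')$. The sum defining $\Delta$ therefore telescopes, and

$$\Delta\le D(o_m\|\pi)\le\frac1N,\qquad \mathbb E\log f=D(o_0\|\pi)-D(o_m\|\pi).$$

For $C$ large enough, the condition $N\ge Cn\log^3N$ implies $n\le N$, $J\ge2$ and $J\ge N/(2m)$. Then $\eta\le4b^2nm\log N/N$, which is $O(n\log^2N/N)$, and (5) holds after enlarging $C$. Substituting into (6) and using $\sqrt{2\eta\Delta}\le\eta/2+\Delta$ gives (7). ∎

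## SIV. Optimality of the corrections

Fix distributions $o_0\ne\pi$ on $\mathcal X$, with $\pi$ of full support. Let $\mathcal Z=\mathcal X\times\mathbb Z_d$, and observe only the first coordinate. The register starts in $o_0$ and the clock at position $0$.

In clock position $j$, the device sets the register's energy levels to $-\log q_j$, in units of $k_BT$, and lets it thermalize. It then moves the levels quasistatically to $-\log\pi_{j+1}$ and advances the clock. The register is left in a fresh sample from $\pi_{j+1}$. Advancing the clock is a permutation, which can be done with arbitrarily little EP using one extra state that is occupied only within a period [15]. In this limit,

$$\Sigma(p)=\sum_jp(j)\,D\big(p(\cdot|j)\,\|\,q_j\big), \tag{S10}$$

which has the form (1). Zeros of $q_j$ are also understood as limits.

**Proposition.** There is such a device whose observed symbols are independent, with distributions $o_0,\pi,\pi,\dots$, and which satisfies (9). It has $\Sigma_N=0$ for $N\le d$.

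*Proof.* Take all $\pi_j=\pi$, and $q_j=\pi$ for $j\ne0$. Position $0$ is used $L=\lceil N/d\rceil$ times: once with input $o_0$, and otherwise with input $\pi$. Let $q_0=\pi+(o_0-\pi)/L$ be the mean of these inputs. Then

$$\Sigma_N=D(o_0\|q_0)+(L-1)D(\pi\|q_0)=D(o_0\|\pi)-L\,D(q_0\|\pi).$$

This vanishes for $L=1$. Pinsker's inequality gives $D(q_0\|\pi)\ge\|o_0-\pi\|_1^2/(2L^2)$, which proves (9). ∎

**Proposition.** Let $m=1$, $\Gamma=\pi$ and $f=o_0/\pi$, and put $V=\sum_x[o_0(x)-\pi(x)]^2/\pi(x)$. For each $s\in[0,1]$ there is such a device with

$$\Delta\le\frac{Ns^2V}{d},\qquad D(o_0\|\pi)-\Sigma_N\ge s\,D(o_0\|\pi)\ge D(o_0\|\pi)\sqrt{\frac{d\,\Delta}{NV}}. \tag{S11}$$

*Proof.* Take $\pi_0=(1-s)\pi+so_0$, $\pi_j=\pi$ for $j\ne0$, and $q_j=\pi_j$ for all $j$. Only the first period dissipates. By convexity,

$$\Sigma_N=D(o_0\|\pi_0)\le(1-s)D(o_0\|\pi).$$

The symbols are independent, and at most $N/d$ of those entering (4) have distribution $\pi_0$. Hence $\Delta\le(N/d)D(\pi_0\|\pi)\le Ns^2V/d$. ∎

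Since $d=n/|\mathcal X|$, the saving in (S11) is at least a constant times $\sqrt{n\Delta/N}$. This matches the square-root term in (6) up to a factor of order $\sqrt{\log N}$.

## SV. Continuous-time bound

### A. Late-time variation of a jump process

The following estimate uses the sector geometry of rate matrices. For eigenvalues, this goes back to Dmitriev and Dynkin [16]. A related use of cycle decompositions appears in Ref. [17].

**Lemma.** If $R$ is a rate matrix on at most $n$ states and $\nu_t=e^{Rt}\nu_0$ is a probability distribution, then $\|\dot\nu_t\|_1\le6n^{3/2}/t$ for all $t>0$.

*Proof.* The case $n=1$ is trivial. Fix $t$, put $\lambda=1/(2t)$, and define

$$\rho=\int_0^\infty\lambda e^{-\lambda s}\nu_s\,ds.$$

Restrict to the support of $\rho$, which is closed under the dynamics. Use the inner product $\langle u,u'\rangle=\sum_z\overline{u(z)}\,u'(z)/\rho(z)$. Its norm satisfies $\|u\|_1\le\|u\|$.

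Let $A=R-\lambda I$, so that $A\rho=-\lambda\nu_0$. Adjoin a vertex $*$ and define the flows

$$\varphi(z\to z')=R_{z'z}\rho(z)\ \ (z\ne z'),\qquad\varphi(z\to*)=\lambda\rho(z),\qquad\varphi(*\to z)=\lambda\nu_0(z).$$

Inflow equals outflow at every vertex. Hence $\varphi$ is a nonnegative combination of directed cycles of length at most $n+1$. For $u=\rho g$, with $g(*)=0$,

$$-\langle u,Au\rangle=\sum_{z\to z'}\varphi(z\to z')\,\big[\overline{g(z)}-\overline{g(z')}\big]\,g(z).$$

By the discrete Fourier transform, a cycle of length $L$ contributes a nonnegative combination of the numbers $1-e^{2\pi ij/L}$. Each nonzero such number has argument at most $\pi/2-\pi/L$ in absolute value.

Put $\alpha=\pi/(n+1)$. It follows that $\operatorname{Re}\,\zeta\langle u,Au\rangle\le0$ whenever $|\arg\zeta|\le\alpha$. Therefore $\|e^{\zeta A}\|\le1$ in this sector.

The disk with center $t/2$ and radius $(t/2)\sin\alpha$ lies in the sector, and on it $\|e^{\zeta R}\|\le e^{\lambda t}=e^{1/2}$. Cauchy's estimate and $\sin\alpha\ge2/(n+1)$ give

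$$\|Re^{Rt/2}\|\le e^{1/2}(n+1)/t.$$

Next, $\nu_s(z)^2\le\nu_s(z)$ implies $\int_0^\infty\lambda e^{-\lambda s}\|\nu_s\|^2ds\le n$. So some $s_0\le t/2$ has $\|\nu_{s_0}\|^2\le n/(1-e^{-1/4})$. Since $e^{Rs}$ contracts the $1$-norm,

$$\|\dot\nu_t\|_1\le\|Re^{Rt/2}\nu_{s_0}\|_1\le\frac{e^{1/2}}{\sqrt{1-e^{-1/4}}}\,\frac{(n+1)\sqrt n}{t}\le\frac{6n^{3/2}}{t}.\qquad∎$$

### B. The bound from histograms

**Proposition.** Equation (11) holds for every $w>0$.

*Proof.* Restrict to the states with $\bar q>0$. Define a rate matrix $R$ by $R_{zz'}=K_{z'z}\bar q(z)/\bar q(z')$ for $z\ne z'$. Its escape rate from $z$ exceeds that of $K$ by $(K\bar q)(z)/\bar q(z)$.

Let $Q$ be the law of the process $W_u$ with rate matrix $R$ and $W_0\sim p_{\mathcal T}$. Identify $W_u$ with $Z_{\mathcal T-u}$ for $0\le u\le\mathcal T$. Dividing the two path densities gives

$$\log\frac{dP}{dQ}=\log\frac{p_0(Z_0)}{\bar q(Z_0)}-\log\frac{p_{\mathcal T}(Z_{\mathcal T})}{\bar q(Z_{\mathcal T})}+\int_0^{\mathcal T}\frac{(K\bar q)(Z_t)}{\bar q(Z_t)}\,dt.$$

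The integral has mean $\mathcal T\sum_z(K\bar q)(z)=0$ under $P$. Hence $D(P\|Q)=\mathcal M^*_{\mathcal T}$.

Let $f(z)=o_0(\chi(z))/\bar o(\chi(z))$, so that $0\le f\le b$. For $u\ge\mathcal T/2$, define

$$F_u=\int_{u-\mathcal T/2}^u\frac{e^{-(u-s)/w}}{w}f(W_s)\,ds,$$

and take the test $T=f(W_{\mathcal T})\,e^{1-F_{\mathcal T}}$. By (10), $\mathbb E_PF_{\mathcal T}=1-e^{-\mathcal T/2w}\le1$. Since $W_{\mathcal T}=Z_0$, it follows that

$$\mathbb E_P\log T\ge D(o_0\|\bar o). \tag{S12}$$

To bound $\mathbb E_QT$, let $\phi(u)=\mathbb E_Qe^{1-F_u}$ and let $\nu_u$ be the distribution of $W_u$. By the Markov property and time homogeneity, $\phi(u)=\nu_{u-\mathcal T/2}\cdot h$ for a fixed vector $h$ with entries in $[0,e]$. The entries of $\dot\nu$ sum to zero, so the lemma gives

$$|\phi'(\mathcal T)|\le\frac e2\,\|\dot\nu_{\mathcal T/2}\|_1\le\frac{6e\,n^{3/2}}{\mathcal T}.$$

On the other hand, $F_u$ is Lipschitz in $u$, uniformly over paths. At any fixed $u>\mathcal T/2$ it almost surely satisfies

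$$w\dot F_u=f(W_u)-F_u-e^{-\mathcal T/2w}f(W_{u-\mathcal T/2}).$$

Differentiating $\phi$ under the expectation therefore yields

$$\mathbb E_QT=\mathbb E_Q\big[F_{\mathcal T}\,e^{1-F_{\mathcal T}}\big]+e^{-\mathcal T/2w}\,\mathbb E_Q\big[f(W_{\mathcal T/2})\,e^{1-F_{\mathcal T}}\big]-w\,\phi'(\mathcal T).$$

Because $xe^{1-x}\le1$ and $F_{\mathcal T}\ge0$,

$$\mathbb E_QT\le1+3b\,e^{-\mathcal T/2w}+17\,n^{3/2}\,w/\mathcal T. \tag{S13}$$

Substituting (S12) and (S13) into (13), and using $\log(1+x)\le x$, proves (11). ∎
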